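\documentclass[a4paper,12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{remark}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cG}{\mathcal G}

\title{Maximum distances in graphs with a forbidden subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
P. Erd\H{o}s, J. Pach, R. Pollack, and Z. Tuza [\textit{J. Combin. Theory} {\bf B 47} (1989), 73--79] asked how far the maximum diameter of connected graphs of order $n$ and minimum degree $\delta$ drops when a clique is forbidden. We prove a theorem of Erd\H{o}s--Stone type that covers every non-bipartite forbidden graph $H$ and all distances at once. If $\chi(H)=k+1$, then the distances in a connected $H$-free graph are at most $(c_k+o(1))/\delta$ times the distances in some tree on the same vertex set, plus an absolute constant. Here $c_k$ is the diameter constant of $k$-colorable graphs, and every tree is approximately realized with this factor. Hence the maximum diameter, radius, average distance and similar parameters depend asymptotically only on $\chi(H)$. For $\chi(H)\le 5$ they are explicit, by a result of \'E. Czabarka, S. J. Smith, and L. Sz\'ekely [arXiv:2109.13887]. For each fixed $\delta$ we prove the tree comparison, with the exact factor, in every hereditary class that is closed under adding bridges.
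\end{abstract}
\maketitle

\section{Introduction}

This paper asks how large the distances in a connected graph can be when its order and minimum degree are given and a subgraph is forbidden. With nothing forbidden, the answer for the diameter is classical \cite{EPPT,Moon}:

\begin{theorem}\label{th:classical}
A connected graph of order $n$ and minimum degree $\delta\ge2$ has diameter at most $\frac{3n}{\delta+1}+O(1)$.
\end{theorem}

Erd\H{o}s, Pach, Pollack, and Tuza \cite{EPPT} lowered this to $\frac{2n}{\delta}+O(1)$ for triangle-free graphs, and to about $\frac{5n}{\delta^2}$ for $C_4$-free graphs. They also conjectured the correct coefficient for each forbidden clique. Czabarka, Singgih and Sz\'ekely \cite{counter} refuted that conjecture for cliques of even order and replaced it with the following.

\begin{conjecture}[\cite{counter}]\label{con:CSS}
Let $k\ge3$ and $\delta\ge\lceil\frac{3k}{2}\rceil-1$. Connected $K_{k+1}$-free graphs (in a weaker form, connected $k$-colorable graphs) of order $n$ and minimum degree at least $\delta$ have diameter at most $\left(3-\frac2k\right)\frac n\delta+O(1)$.
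\end{conjecture}

The published upper bounds that hold for all $\delta$ concern the weaker form. The first bound below is from \cite{kcol}. The second is due to Czabarka, Smith and Sz\'ekely \cite{source}, and for $k=4$ it goes back to Czabarka, Dankelmann and Sz\'ekely \cite{CDS}.

\begin{theorem}[\cite{CDS,kcol,source}]\label{th:known}
Let $G$ be a connected $k$-colorable graph of order $n$ and minimum degree at least $\delta\geq 1$. Then $\diam(G)\le\left(3-\frac1{k-1}\right)\frac n\delta-1$ for $k\ge3$, and $\diam(G)\le\left(3-\frac2k\right)\frac n\delta-1$ for $k\in\{3,4\}$.
\end{theorem}

Cambie and Jooken \cite{CJ} found the exact diameter-to-order ratio of $K_4$-free graphs for $\delta\in\{4,5,6\}$. They conjectured that it always equals the ratio for $3$-colorable graphs.

Other distance parameters have been treated one parameter and one class at a time. See \cite{DHST,EPPT} for the radius, \cite{DE,KW} for the average distance, and \cite{DGS} for the average eccentricity. Such results typically rest on packing disjoint balls around vertices or edges, so they are sharp only where a packing of this kind gives the sharp diameter bound. Theorem~\ref{th:known} is proved in a different way.

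We show that one constant governs all these problems. For a class $\cG$ of graphs, let $\cG_\delta$ be the set of its connected members with minimum degree at least $\delta$, and put
\[
f(\cG,\delta)=\sup_{G\in\cG_\delta}\frac{\diam(G)+1}{|V(G)|}.
\]
Write $f_k(\delta)$ for this number when $\cG$ is the class of $k$-colorable graphs, and let
\[
c_k=\sup_{\delta\ge1}\ \delta f_k(\delta).
\]
The upper bounds above and the constructions in \cite{counter,EPPT} give
\[
c_2=2,\qquad c_3=\frac73,\qquad c_4=\frac52,\qquad 3-\frac2k\le c_k\le3-\frac1{k-1}\quad(k\ge5).
\]
A graph is \emph{$H$-free} if it has no subgraph isomorphic to $H$, and $d_G$ denotes distance in $G$. Our first result is an analogue for distances of the Erd\H{o}s--Stone theorem \cite{ES}.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ with the following property. For every graph $H$ with $\chi(H)=k+1\ge3$ there are $A,\theta>0$ such that the following hold for all $\delta\ge1$, where $f=(c_k+A\delta^{-\theta})/\delta$.
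\begin{enumerate}[label={\upshape (\roman*)}]
\item If $G$ is a connected $H$-free graph of order $n$ and minimum degree at least $\delta$, then $\diam(G)\le fn-1$. Moreover, there is a tree $T$ with $V(T)=V(G)$ such that
\[
d_G(u,v)\le f\,d_T(u,v)+C\qquad\text{for all }u,v.
\]
\item Let $\varepsilon>0$ and $n\ge n_0(k,\delta,\varepsilon)$. For every tree $T$ of order $n$ there is a connected $k$-colorable, hence $H$-free, graph $G$ on $V(T)$ with minimum degree at least $\delta$ such that
\[
d_G(u,v)\ge\frac{c_k}{\delta+3k}\,d_T(u,v)-\varepsilon n\qquad\text{for all }u,v.
\]
\end{enumerate}
\end{theorem}

The tree in (i) need not be a subgraph of $G$. Part (i) holds for all $n$ and $\delta$, including dense graphs.

Our second result gives the exact factor for each fixed $\delta$, and it allows bipartite forbidden graphs. Call a class \emph{admissible} if it is closed under taking induced subgraphs, and if joining two disjoint connected members by a single edge always gives a member. The graphs that avoid any given family of $2$-edge-connected subgraphs form an admissible class. Particular admissible classes are the graphs of girth at least $g$, the $K_{s,t}$-free graphs ($s,t\ge2$), the $k$-colorable graphs ($k\geq 2$), the planar graphs, and the $K_t$-minor-free graphs ($t\ge3$).

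\begin{theorem}\label{th:class}
Let $\cG$ be admissible, let $\delta\ge1$ with $\cG_\delta\ne\emptyset$, and put $f=f(\cG,\delta)$.
\begin{enumerate}[label={\upshape (\roman*)}]
\item There is a constant $C(\cG,\delta)$ such that for every $G\in\cG_\delta$, some tree $T$ on $V(G)$ satisfies $d_G(u,v)\le f\,d_T(u,v)+C(\cG,\delta)$ for all $u,v$.
\item Let $\varepsilon>0$ and $n\ge n_0(\cG,\delta,\varepsilon)$. For every tree $T$ of order $n$, some $G\in\cG_\delta$ on $V(T)$ satisfies $d_G(u,v)\ge f\,d_T(u,v)-\varepsilon n$ for all $u,v$.
\end{enumerate}
\end{theorem}

So, up to an error $o(n)$, the largest metrics in $\cG_\delta$ are exactly the tree metrics multiplied by $f$. To draw consequences, call a graph invariant $\Phi$ a \emph{distance parameter} if, for connected graphs $G,G'$ on the same vertex set and all $\alpha>0$, $\beta\ge0$,
\[
d_G\le\alpha\,d_{G'}+\beta\quad\Longrightarrow\quad\Phi(G)\le\alpha\,\Phi(G')+\beta .
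\]
Let $\Phi^*(n)$ be the maximum of $\Phi$ over trees of order $n$. This is also its maximum over all connected graphs of order $n$.

\begin{corollary}\label{cor:param}
Let $\Phi$ be a distance parameter.
\begin{enumerate}[label={\upshape (\roman*)}]
\item In the setting of Theorem~\ref{th:class}, the maximum of $\Phi$ over the graphs of order $n$ in $\cG_\delta$ lies between $f\,\Phi^*(n)-o(n)$ and $f\,\Phi^*(n)+O(1)$.
\item In the setting of Theorem~\ref{th:main}, the maximum of $\Phi$ over connected $H$-free graphs of order $n$ and minimum degree at least $\delta$ is at most $\frac{c_k+A\delta^{-\theta}}{\delta}\Phi^*(n)+C$. For fixed $\delta$ it is at least $\frac{c_k}{\delta+3k}\Phi^*(n)-o(n)$.
\end{enumerate}
\end{corollary}

The table lists some distance parameters, together with the resulting sharp coefficient of $n/\delta$ in $H$-free graphs as $\delta\to\infty$. Remoteness and proximity are the largest and the smallest average distance from one vertex to the others. The values of $\Phi^*(n)$ are attained by the path \cite{AH,DGS,Plesnik} and are shown up to $O(1)$.
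\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|ccc|c}
 &\Phi^*(n)&\chi(H)=3&\chi(H)=4&\chi(H)=5&\chi(H)=k+1\\ \hline
\text{diameter}&n&2&7/3&5/2&c_k\\
\text{average eccentricity}&3n/4&3/2&7/4&15/8&3c_k/4\\
\text{radius, remoteness}&n/2&1&7/6&5/4&c_k/2\\
\text{average distance}&n/3&2/3&7/9&5/6&c_k/3\\
\text{proximity}&n/4&1/2&7/12&5/8&c_k/4
\end{array}
\]
Corollary~\ref{cor:param}(i) applies even where $f$ is unknown. For example, for every girth and every minimum degree, the maximum radius is asymptotically half of the maximum diameter, and the maximum average distance is a third of it.

The proof has three steps. In Section~\ref{sec:clump} we turn a layered graph with few copies of $K_{k+1}$ and with some deficient degrees into a slightly larger $k$-colorable graph. The target is a clump graph as in \cite{CDS,kcol,source}, and cliques are chosen greedily as in standard proofs of Tur\'an's theorem. In Section~\ref{sec:tube} we show that the vertices needed to support a shortest path already lie within a bounded distance of it. This step adapts the ball-growing method of \cite{Awerbuch}. In Section~\ref{sec:trees} we assemble such paths into a tree. The idea of moving vertex weights onto a tree is taken from Dankelmann and Entringer \cite{DE}, whose ball packing is replaced here by Lemma~\ref{lm:tube}. We do not determine $c_k$ for $k\ge5$, and we do not compute $f(\cG,\delta)$ when a bipartite graph is forbidden.

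\section{Clump Graphs}\label{sec:clump}

Throughout this section $k\ge2$. A \emph{layering} of a graph is a partition of its vertices into nonempty \emph{layers} $L_1,\ldots,L_D$ such that every edge lies within a layer or joins consecutive layers. A connected graph with such a layering has diameter at least $D-1$. The \emph{window} of $i$ is $L_{i-1}\cup L_i\cup L_{i+1}$, where $L_0=L_{D+1}=\emptyset$. We write $j\sim i$ if $1\le i,j\le D$ and $|i-j|=1$, and we write $z^+=\max(z,0)$.

When the vertices are colored, a \emph{clump} is a nonempty set formed by all vertices of one color in one layer. To \emph{saturate} means to join every two differently colored vertices that lie in the same layer or in consecutive layers.

\begin{lemma}\label{lm:scale}
We have $1\le c_k\le3$, and $\frac{c_k}{\delta+3k}\le f_k(\delta)\le\frac{c_k}{\delta}$ for every $\delta\ge1$.
\end{lemma}

\begin{proof}
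The graph $K_2$ shows that $c_k\ge1$, and $f_k(\delta)\le c_k/\delta$ holds by definition. Let $G$ be a connected $k$-colored graph of order $n$, diameter $D-1$ and minimum degree at least $\delta'\geq 1$. Layer it by the distance from an end of a longest shortest path. Each window has more than $\delta'$ vertices, so $D\delta'\le3n$. Hence $c_k\le3$.

Replace each clump of size $w$ by one of size $\lceil w\delta/\delta'\rceil$, and saturate. The new graph is connected and $k$-colorable, has minimum degree at least $\delta$, and has $D$ layers and at most $n\delta/\delta'+kD$ vertices. Thus $1/f_k(\delta)\le\delta n/(\delta'D)+k$. Taking the infimum over $G$ and $\delta'$ gives $1/f_k(\delta)\le\delta/c_k+k\le(\delta+3k)/c_k$.
\end{proof}

The next lemma is a numerical condition for given layer sizes to carry a $k$-colorable graph.

\begin{lemma}\label{lm:color}
Let $D\ge2$, let $X_1,\ldots,X_D$ be positive integers, and let $X_0=X_{D+1}=0$. Assume that $E_i=X_{i-1}+X_i+X_{i+1}-\delta$ is positive for $1\le i\le D$, and that for each such $i$ there is a $p\in\{1,\ldots,k\}$ with
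\begin{equation}\label{eq:exact}
X_i+\sum_{j\sim i}\bigl(X_j-(k-p)E_j\bigr)^+\le pE_i .
\end{equation}
Then there is a connected $k$-colorable graph of minimum degree at least $\delta$ with a layering into layers of sizes $X_1,\ldots,X_D$.
\end{lemma}

\begin{proof}
Write $X_i=(m_i-1)E_i+w_i$ with $1\le w_i\le E_i$. The $p$ belonging to $i$ satisfies $m_i\le p\le k$. Call a pair $j\sim i$ \emph{tight} if $m_i+m_j>k$.

Let $j\sim i$ be tight, and say $E_i\le E_j$. By \eqref{eq:exact} at $i$,
\[
X_i+X_j\le pE_i+(k-p)E_j\le m_iE_i+(k-m_i)E_j .
\]
This rearranges to $w_i+w_j+(m_i+m_j-k-1)E_j\le E_i$. Therefore every tight pair satisfies
\begin{equation}\label{eq:pair}
m_i+m_j=k+1\qquad\text{and}\qquad w_i+w_j\le\min(E_i,E_j).
\end{equation}

Next suppose that $i$ forms tight pairs with both $i-1$ and $i+1$. We claim that
\begin{equation}\label{eq:triple}
w_{i-1}+w_i+w_{i+1}\le E_i .
\end{equation}
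If $E_{i-1}+E_{i+1}\le E_i$, this follows from $w_{i-1}+w_i\le E_{i-1}$ and $w_{i+1}\le E_{i+1}$. Otherwise put $r=p-m_i\ge0$. For $j\sim i$ we have $k-p=m_j-1-r$, so \eqref{eq:exact} becomes
\[
w_{i-1}+w_i+w_{i+1}+r(E_{i-1}+E_{i+1})\le(r+1)E_i ,
\]
and \eqref{eq:triple} follows again.

Let layer $i$ consist of $m_i-1$ clumps of size $E_i$ and a \emph{last} clump of size $w_i$. Color the layers from left to right, using distinct colors within each layer. If the pair $i,i+1$ is not tight, give layer $i+1$ colors that do not occur in layer $i$. If it is tight, give the two last clumps the same color, and give the other $m_{i+1}-1=k-m_i$ clumps of layer $i+1$ the colors missing from layer $i$. Now saturate.

By \eqref{eq:pair} and \eqref{eq:triple}, the color of a vertex in layer $i$ occurs at most $E_i$ times in the window of $i$. The window has $E_i+\delta$ vertices, so the degree is at least $\delta$. Any two consecutive layers use at least two colors and hence induce a connected graph.
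\end{proof}

We now show that a layered graph with few cliques cannot have many more layers than a $k$-colorable one. It is important for Section~\ref{sec:tube} that a deficit in the degrees costs only a constant multiple of that deficit per layer.

\begin{lemma}\label{lm:layers}
Let $G$ be a graph of order $n$, not necessarily connected, with a layering $L_1,\ldots,L_D$. Let $t_i$ be the size of the window of $i$. Let $\delta\ge1$, $0<\eta\le1$, and let $\beta_1,\ldots,\beta_D\ge0$ be integers. Assume that for every $i$,
\begin{enumerate}[label={\upshape (\roman*)}]
\item every vertex of $L_i$ has degree at least $\delta-\beta_i$;
\item the window of $i$ contains fewer than $s_i^{k+1}$ ordered $(k+1)$-cliques, where $s_i=\eta(t_i+\beta_i)$.
\end{enumerate}
Then
\[
D\le\frac{c_k}{\delta}\left(\Bigl(1+18\eta+\frac3\delta\Bigr)n+13\sum_{i=1}^D\beta_i\right).
\]
\end{lemma}

\begin{proof}
Put $x_i=|L_i|$ and $e_i=t_i+\beta_i-\delta$. A vertex of $L_i$ has at most $e_i$ non-neighbors in the window of $i$, where it counts as its own non-neighbor. In particular $e_i\ge1$, and summing over $i$ gives
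\begin{equation}\label{eq:crude}
D\delta\le3n+\sum_i\beta_i .
\end{equation}
If $D=1$, then $\delta\le n+\beta_1$, and the lemma holds because $c_k\ge1$. So let $D\ge2$.

\smallskip
\emph{Step 1. For every $i$ there is a $p\in\{0,1,\ldots,k\}$ with}
\begin{equation}\label{eq:approx}
x_i+\sum_{j\sim i}\bigl(x_j-(k-p)e_j-s_i\bigr)^+\le pe_i+s_i .
\end{equation}
Suppose that there is no such $p$. We build an ordered $(k+1)$-clique in the window of $i$ with at least $s_i$ choices at each step, which contradicts (ii).

As long as at least $s_i$ vertices of $L_i$ are adjacent to all vertices chosen so far, choose the next vertex among them. Suppose that this stops after $p\le k$ steps. For $j\sim i$, let $\sigma_j$ be the number of vertices of $L_j$ that are not adjacent to all $p$ chosen vertices. The chosen vertices have at most $pe_i$ non-neighbors in the window altogether, so
\[
x_i-s_i+\sum_{j\sim i}\sigma_j\le pe_i .
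\]
Since \eqref{eq:approx} fails, some $j\sim i$ satisfies $x_j-\sigma_j>(k-p)e_j+s_i$. Choose the remaining $k+1-p$ vertices in $L_j$. There are $x_j-\sigma_j$ candidates at first, and each choice removes at most $e_j$ of them. So more than $s_i$ candidates are available at each of these steps.

\smallskip
\emph{Step 2. Enlarging the layers.} Put $g_i=s_i+\beta_i$, and for $1\le j\le D$ let
\[
y_j=\bigl\lceil2\max\{g_i:1\le i\le D,\ |i-j|\le1\}\bigr\rceil,\qquad X_j=x_j+y_j .
\]
Put $y_0=y_{D+1}=0$ and $Y_i=y_{i-1}+y_i+y_{i+1}$. In the notation of Lemma~\ref{lm:color} we have $E_i=e_i+Y_i-\beta_i$. If $j\sim i$, then $y_i\ge s_i+\beta_j$ and $y_j\ge s_i+\beta_i$. As $D\ge2$, every $i$ has some $j\sim i$. It follows that
\begin{equation}\label{eq:gain}
E_j\ge e_j+y_j+s_i\quad\text{whenever }|i-j|\le1,\qquad\text{and}\qquad Y_i\ge4g_i .
\end{equation}
We verify \eqref{eq:exact} at every $i$, according to the value of $p$ given by Step 1.

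Let $1\le p<k$. By \eqref{eq:gain}, $X_j-(k-p)E_j\le x_j-(k-p)e_j-s_i$ for $j\sim i$, and $pE_i\ge pe_i+y_i+s_i$. So \eqref{eq:approx} implies \eqref{eq:exact} with the same $p$.

Let $p=k$. Then \eqref{eq:approx} gives $t_i\le ke_i+3s_i$, and
\[
kE_i\ge ke_i+2(Y_i-\beta_i)\ge ke_i+Y_i+3s_i\ge t_i+Y_i=X_{i-1}+X_i+X_{i+1}.
\]
This is \eqref{eq:exact} with $p=k$.

Let $p=0$. Then $x_i\le s_i$, so $X_i\le E_i$ by \eqref{eq:gain}. We prove \eqref{eq:exact} with $p=1$, that is,
\begin{equation}\label{eq:thin}
\sum_{j\sim i}\bigl(X_j-(k-1)E_j\bigr)^+\le E_i-X_i=X_{i-1}+X_{i+1}-\delta .
\end{equation}
This is clear if the left side is zero. Otherwise $X_j>(k-1)E_j\ge E_j$ for some $j\sim i$. Then $j$ does not fall under the present case, so \eqref{eq:exact} has been proved at $j$, necessarily with $p=k$. It reads $E_j+\delta\le kE_j$. Hence the term of $j$ in \eqref{eq:thin} is at most $X_j-\delta$. The other term, if there is one, is at most the size of the other adjacent layer. This proves \eqref{eq:thin}.

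\smallskip
\emph{Step 3. Counting.} Lemma~\ref{lm:color} and the definition of $c_k$ give $D\le\frac{c_k}{\delta}\sum_iX_i$. We have $\sum_iX_i\le n+6\sum_ig_i+D$ and $\sum_ig_i\le3\eta n+2\sum_i\beta_i$. Together with \eqref{eq:crude}, these prove the lemma.
\end{proof}

\section{Neighborhoods of geodesics}\label{sec:tube}

A \emph{geodesic} is a shortest path between its ends. We identify it with its vertex set, so that $|P|$ is the number of its vertices. The set of vertices within distance $\rho$ of $P$ is denoted by $N_\rho[P]$. For $W\subseteq V(G)$, let $\partial W$ be the set of vertices of $W$ that have a neighbor outside $W$, and let $W^\circ=W\setminus\partial W$.

\begin{definition}
A connected graph $G$ is \emph{$(f,K)$-robust} if every geodesic $P$ and every $W\subseteq V(G)$ satisfy
\[
|P\cap W^\circ|\le f\bigl(|W|+K|\partial W|\bigr).
\]
\end{definition}

Taking $W=V(G)$ shows that such a graph has $\diam(G)+1\le f|V(G)|$.

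\begin{lemma}\label{lm:robustclass}
Let $\cG$ be admissible, let $f=f(\cG,\delta)$, and let $B\in\cG_\delta$ have order $b$. Then $fb\ge1$, and every $G\in\cG_\delta$ is $(f,\delta b)$-robust.
\end{lemma}

\begin{proof}
We have $fb\ge\diam(B)+1\ge1$. Let $F$ be a component of $G[W]$. Attach $\delta$ new copies of $B$ to each vertex of $V(F)\cap\partial W$, each copy by a single edge. The resulting graph $F'$ belongs to $\cG_\delta$. Distances in $F'$ between vertices of $F$ are at least as large as in $G$. Therefore
\[
|P\cap V(F)|\le\diam(F')+1\le f\bigl(|V(F)|+\delta b\,|V(F)\cap\partial W|\bigr).
\]
Now sum over the components.
\end{proof}

For $H$-free graphs we can make $K$ independent of $\delta$. We use the following theorem of Erd\H{o}s \cite{Erdos}. For $r,h\ge2$ and $N\ge N_0(r,h)$, every $r$-uniform hypergraph with $N$ vertices and at least $N^{r-1/h^{r-1}}$ edges contains a complete $r$-partite subhypergraph with $h$ vertices in each class.

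\begin{lemma}\label{lm:robustH}
Let $H$ have $h$ vertices and chromatic number $k+1\ge3$. Put $\theta=\frac1{(k+1)h^k}$ and $\eta=(k+1)\delta^{-\theta}$. If $\delta\ge\delta_0(H)$, then every connected $H$-free graph $G$ of minimum degree at least $\delta$ is $(f_0,39)$-robust, where
\[
f_0=\frac{c_k}{\delta}\Bigl(1+18\eta+\frac3\delta\Bigr).
\]
\end{lemma}

\begin{proof}
Choose $\delta_0$ so that $\delta_0\ge N_0(k+1,h)$ and $\eta\le1$ for $\delta\geq\delta_0$. Let $P$ be a geodesic with an end $o$, and let $W\subseteq V(G)$. Let $L_i$ be the set of vertices of $W^\circ$ at distance $i$ from $o$. Let $\beta_i$ be the number of vertices of $\partial W$ at distance $i-1$, $i$ or $i+1$ from $o$. Then $\sum_i\beta_i\le3|\partial W|$. The set $I=\{i:L_i\ne\emptyset\}$ has at least $|P\cap W^\circ|$ elements.

Split $I$ into maximal intervals of consecutive integers. The sets $L_i$ of one interval form a layering of the subgraph of $G$ that they induce. All neighbors of a vertex of $L_i$ lie in $W$, so condition (i) of Lemma~\ref{lm:layers} holds.

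For condition (ii), add $\beta_i$ isolated vertices to the window of $i$. This gives an $H$-free graph with $N=t_i+\beta_i>\delta$ vertices. It contains no complete $(k+1)$-partite graph with classes of size $h$. By the theorem of Erd\H{o}s, applied to the hypergraph of its $(k+1)$-cliques, the number of ordered $(k+1)$-cliques is less than
\[
(k+1)!\,N^{k+1-1/h^k}\le(\eta N)^{k+1}.
\]
Apply Lemma~\ref{lm:layers} to each interval and add the results. We get $|I|\le f_0(|W|+39|\partial W|)$.
\end{proof}

The next lemma removes the boundary term from the definition of robustness, with no loss in $f$.

\begin{lemma}\label{lm:tube}
For every $K\ge1$ there is an integer $\rho=\rho(K)\ge1$ with the following property. If $G$ is $(f,K)$-robust, has minimum degree at least $\delta$, and $fK\delta\ge1$, then every geodesic $P$ of $G$ satisfies
\[
|N_\rho[P]|\ge|P|/f .
\]
\end{lemma}

\begin{proof}
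Put $q=1+1/K$, and choose $\rho\ge1$ with $\sum_{j\ge\rho}(2j+1)q^{-j}\le\frac12q^{-2}$. Let $N=N_\rho[P]$, and let $Z$ be the set of vertices at distance exactly $\rho$ from $P$. For $W\subseteq N$ define
\[
\Psi(W)=|W|+K|\partial W\setminus Z|+K\delta\,|P\setminus W^\circ| .
\]
Since $\partial N\subseteq Z$, we have $\Psi(N)=|N|$. Fix a set $W\subseteq N$ that minimizes $\Psi$. It suffices to prove that $W\cap Z=\emptyset$. Indeed, robustness and $fK\delta\ge1$ then give
\[
|P|=|P\cap W^\circ|+|P\setminus W^\circ|\le f\,\Psi(W)\le f|N| .
\]

Suppose that $z\in W\cap Z$. Let $B_j$ be the ball of radius $j$ around $z$, and put $\nu_j=|W\cap B_j|$ and $\pi_j=|P\cap B_j|$. Then $\pi_j=0$ for $j<\rho$. Since $P$ is a geodesic, $\pi_j\le2j+1$ for all $j$.

The vertex $z$ has a neighbor in $W^\circ$, for otherwise deleting $z$ from $W$ would decrease $\Psi$ by one. All neighbors of that neighbor lie in $W\cap B_2$, so $\nu_2\ge\delta$.

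Now compare $W$ with $W\setminus B_j$. The latter set has $\nu_j$ fewer vertices. Its new boundary vertices are among the $\nu_{j+1}-\nu_j$ vertices of $W$ at distance $j+1$ from $z$. At most $\pi_{j+1}$ vertices of $P$ cease to be interior. By minimality,
\[
0\le-\nu_j+K(\nu_{j+1}-\nu_j)+K\delta\pi_{j+1},\qquad\text{that is,}\qquad\nu_{j+1}\ge q\nu_j-\delta\pi_{j+1}.
\]
Dividing by $q^{j+1}$ and summing, we obtain for every $j\ge2$
\[
\nu_jq^{-j}\ge\delta q^{-2}-\delta\sum_{i\ge\rho}(2i+1)q^{-i}\ge\tfrac12\delta q^{-2}.
\]
So $\nu_j$ is unbounded, which is impossible in a finite graph.
\end{proof}

\begin{lemma}\label{lm:hall}
In the setting of Lemma~\ref{lm:tube}, let $P=p_0p_1\ldots p_\ell$ be a geodesic. Then there are distinct vertices $u_t$, $0\le t\le\lfloor\ell/f\rfloor$, with $d_G(u_t,p_{\lfloor ft\rfloor})\le2\rho$.
\end{lemma}

\begin{proof}
We check Hall's condition for the balls of radius $2\rho$ around the vertices $p_{\lfloor ft\rfloor}$. Let $J$ be a set of indices $t$. List the numbers $\lfloor ft\rfloor$, $t\in J$, in increasing order, and cut the list wherever two consecutive terms differ by more than $2\rho$. A part with least term $a$ and largest term $b$ determines the geodesic $Q=p_a\ldots p_b$.

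Every vertex of $Q$ is within distance $\rho$ of some $p_{\lfloor ft\rfloor}$ with $t\in J$. So $N_\rho[Q]$ lies in the union of the balls indexed by $J$. As $P$ is a geodesic, the sets $N_\rho[Q]$ of different parts are disjoint. Finally, the number of integers $t$ with $a\le ft<b+1$ is at most $\lceil|Q|/f\rceil$, and this is at most $|N_\rho[Q]|$ by Lemma~\ref{lm:tube}.
\end{proof}

\section{Comparison with trees}\label{sec:trees}

A shortest path of $G$ may pass near many of the geodesics that we are about to select. The construction must therefore lose nothing at their junctions.

\begin{lemma}\label{lm:tree}
Let $G$ be $(f,K)$-robust with minimum degree at least $\delta$, where $K\geq 1$ and $fK\delta\ge1$. Let $\rho=\rho(K)$. Then there is a tree $T$ on $V(G)$ with
\[
d_G(u,v)\le f\,d_T(u,v)+32\rho+14\qquad\text{for all }u,v.
\]
\end{lemma}

\begin{proof}
If $f\ge1$, any spanning tree will do, so let $f<1$. Put $\Delta=4\rho+1$. Regard each edge of $G$ as a segment of length one, and let $d$ be the resulting metric on all points of these segments. It agrees with $d_G$ on the vertices. We construct a tree $T$ on $V(G)$ and a map $\varphi$ from $V(G)$ to points such that
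\begin{equation}\label{eq:phi}
d(\varphi(u),\varphi(v))\le f\quad\text{for }uv\in E(T),\qquad d(v,\varphi(v))\le4\Delta+3\quad\text{for }v\in V(G).
\end{equation}
These give $d_G(u,v)\le f\,d_T(u,v)+8\Delta+6$, which is the assertion.

\smallskip
\emph{Selecting geodesics.} Fix a vertex $o$, and call $h(v)=d(o,v)$ the height of $v$. Let $P_1$ be a geodesic from $z_1=o$ to a vertex $v_1$ of maximum height. Suppose that $P_1,\ldots,P_{j-1}$ have been chosen, and let $U$ be their union. If every vertex is within distance $3\Delta+1$ of $U$, stop. Otherwise, among the vertices at distance at least $3\Delta+2$ from $U$, choose $v_j$ of maximum height. Follow a geodesic from $v_j$ towards $o$ until the first vertex $z_j$ at distance $\Delta$ from $U$. Let $P_j$ be the part from $z_j$ to $v_j$.

Let $\ell_j$ be the length of $P_j$. For real $s\in[0,\ell_j]$, let $P_j(s)$ be the point of $P_j$ at distance $s$ from $z_j$. The construction has these properties:
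\begin{itemize}
\item different paths $P_j$ are at distance at least $\Delta$ from each other;
\item $h(v_1)\ge h(v_2)\ge\cdots$, and the height increases by one at each step along $P_j$;
\item $\ell_j\ge2\Delta+2$ for $j\ge2$.
\end{itemize}
For $j\ge2$, choose $i<j$ and a vertex $P_i(s)$ at distance $\Delta$ from $z_j$. Its height is at most
\[
h(z_j)+\Delta=h(v_j)-\ell_j+\Delta\le h(v_i)-\Delta-2 .
\]
Therefore
\begin{equation}\label{eq:tip}
s\le\ell_i-\Delta-2 .
\end{equation}

\smallskip
\emph{Building the tree.} Lemma~\ref{lm:hall} gives distinct vertices $u^j_t$, $0\le t\le\lfloor\ell_j/f\rfloor$, within distance $2\rho$ of $P_j$ and with $d(u^j_t,P_j(ft))\le2\rho+1$. Since $\Delta>4\rho$, vertices belonging to different $j$ are distinct too. For each $j$, put the path $u^j_0u^j_1u^j_2\ldots$ into $T$.

We define $\varphi$ on these paths by induction on $j$, together with numbers $\lambda_j\in[0,\Delta+1]$, so that
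\begin{equation}\label{eq:shift}
d\bigl(\varphi(u^j_t),P_j(ft)\bigr)\le\lambda_j\quad\text{for all }t,\qquad\varphi(u^j_t)=P_j(ft-\lambda_j)\quad\text{if }ft\ge\lambda_j .
\end{equation}
For $j=1$, take $\lambda_1=0$ and $\varphi(u^1_t)=P_1(ft)$.

For $j\ge2$, take $i$ and $s$ as above, and let $\tau=\lceil(s+\lambda_i)/f\rceil$. By \eqref{eq:tip}, we have $f\tau<s+\lambda_i+1\le\ell_i$, so the vertex $u^i_\tau$ exists. By \eqref{eq:shift}, the point $\varphi(u^i_\tau)=P_i(f\tau-\lambda_i)$ is within distance one of $P_i(s)$. Hence
\[
\lambda_j:=d(\varphi(u^i_\tau),z_j)\le\Delta+1 .
\]
Add the edge $u^i_\tau u^j_0$ to $T$. Let $\Gamma$ be the curve, parametrized by length, that runs from $\varphi(u^i_\tau)$ to $z_j$ by a shortest route and then follows $P_j$. Put $\varphi(u^j_t)=\Gamma(ft)$. As $P_j(ft)=\Gamma(ft+\lambda_j)$, both parts of \eqref{eq:shift} hold.

The first condition of \eqref{eq:phi} holds on all edges defined so far. The second holds at the vertices $u^j_t$, because $d(u^j_t,\varphi(u^j_t))\le2\rho+1+\Delta+1$.

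Each remaining vertex $w$ is within distance $3\Delta+1$ of some vertex $P_j(s)$. Attach $w$ as a leaf to $u^j_t$, where $t=\lfloor s/f\rfloor$, and put $\varphi(w)=\varphi(u^j_t)$. By \eqref{eq:shift},
\[
d(w,\varphi(w))\le(3\Delta+1)+1+(\Delta+1)=4\Delta+3 .
\]
Now $T$ is a tree on $V(G)$, and \eqref{eq:phi} holds.
\end{proof}

For the converse we first imitate paths.

\begin{lemma}\label{lm:chain}
Let $\cG$ be admissible, and let $F\in\cG_\delta$ have order $a$. Put $f'=(\diam(F)+1)/a$ and $L=a(\delta a+3)$. For every $N\ge L$ there is a graph $G\in\cG_\delta$ on $\{1,\ldots,N\}$ with $d_G(i,j)\ge f'|i-j|-L$ for all $i,j$.
\end{lemma}

\begin{proof}
Let $S$ consist of one vertex joined by single edges to $\delta$ copies of $F$. Then $S\in\cG_\delta$, and $S$ has $\delta a+1$ vertices. Write $N=qa+s(\delta a+1)$ with $0\le s<a$ and $q\ge1$. Take $q$ copies of $F$, each with a pair of vertices at distance $\diam(F)$. Join the second vertex of each pair to the first vertex of the next pair. Attach $s$ copies of $S$ by single edges to the last copy of $F$, and count them as part of it. Number the vertices copy by copy.

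If $i\le j$ lie in the copies $\alpha\le\alpha'$, then $j-i\le(\alpha'-\alpha-1)a+L$ and $d_G(i,j)\ge(\alpha'-\alpha-1)f'a$. Since $f'\le1$, the lemma follows.
\end{proof}

\section{Proof of Theorems~\ref{th:main} and~\ref{th:class}}

\begin{proof}[Proof of Theorem~\ref{th:class}]
Part (i) follows from Lemmas~\ref{lm:robustclass} and~\ref{lm:tree}, with $K=\delta b$.

For (ii), choose $F\in\cG_\delta$ with $f'\ge f-\varepsilon/2$, where $f'$ and $L$ are as in Lemma~\ref{lm:chain}. Put $m=\lceil\sqrt n\rceil$, and let $n$ be so large that $m\ge L$ and $(L+2)m\le\varepsilon n/2$. Let $Q_1$ be a longest path of $T$. If $Q_1$ has fewer than $m$ vertices, then $f\,d_T\le\varepsilon n$, and the graph of order $n$ from Lemma~\ref{lm:chain} will do.

Otherwise, as long as some vertex is at distance at least $m$ from the subtree spanned by $Q_1\cup\cdots\cup Q_{j-1}$, let $Q_j$ be the path from that vertex to the subtree, without its end in the subtree. Each $Q_j$ has at least $m$ vertices, so there are at most $m$ paths. Let $\pi(v)$ be the vertex of their union that is nearest to $v$. Then $d_T(v,\pi(v))<m$.

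The sets $V_j=\pi^{-1}(Q_j)$ induce subtrees that partition $V(T)$. Number $V_j$ so that $\pi$ is monotone along $Q_j$. The numbers of $u,v\in V_j$ then differ by at least $d_T(\pi(u),\pi(v))$. Place the graph of Lemma~\ref{lm:chain} on each $V_j$, and keep the edges of $T$ that join different sets $V_j$. These edges become bridges, so the resulting graph $G$ belongs to $\cG_\delta$. Their ends are fixed by $\pi$.

A shortest $u$--$v$ path in $G$ uses the same bridges as the $u$--$v$ path in $T$. They divide it into at most $m$ pieces, and a piece from $u'$ to $v'$ has length at least $f'd_T(\pi(u'),\pi(v'))-L$. Adding the pieces and the bridges, we get
\[
d_G(u,v)\ge f'd_T(\pi(u),\pi(v))-mL\ge f'd_T(u,v)-(L+2)m\ge f\,d_T(u,v)-\varepsilon n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\theta$, $\delta_0$ and $f_0$ be as in Lemma~\ref{lm:robustH}, and put $C=32\rho(39)+14$. Choose $A\ge54(k+1)+9$ so large that $f\ge1$ for all $\delta<\delta_0$. For these $\delta$, part (i) holds with any spanning tree of $G$.

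For $\delta\ge\delta_0$ we have $f\ge f_0$, because $c_k\le3$. So $G$ is $(f,39)$-robust by Lemma~\ref{lm:robustH}. This gives the bound on the diameter. Since $f\delta\ge1$, Lemma~\ref{lm:tree} gives the tree.

Part (ii) is Theorem~\ref{th:class}(ii) for the class of $k$-colorable graphs, combined with Lemma~\ref{lm:scale}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:param}]
Part (i) of either theorem gives $\Phi(G)\le f\,\Phi(T)+C\le f\,\Phi^*(n)+C$, with the constants of that theorem. For the lower bounds, take a tree $T$ with $\Phi(T)=\Phi^*(n)$. Part (ii) gives a graph $G$ with $d_T\le(d_G+\varepsilon n)/\gamma$, where $\gamma=f(\cG,\delta)$ or $\gamma=c_k/(\delta+3k)$, respectively. Hence $\Phi(G)\ge\gamma\,\Phi^*(n)-\varepsilon n$.
\end{proof}

\end{document}
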